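# Exact law for the spin Meissner effect in a fluctuating non-equilibrium exciton-polariton gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin Meissner effect is usually derived by minimizing a free energy, although polariton condensates are driven, lossy and noisy. We derive an exact expression for the mean Zeeman splitting of a stochastic spinor polariton mode. It holds at every pumping power and for arbitrary dynamics of the reservoir and of magnetic ions. For polarization-independent gain and no linear polarization splitting, the residual splitting is fixed by the probabilities that either spin component is empty. Below the critical field it is therefore exponentially small in the number of polaritons. For a fast reservoir we obtain the whole crossover through threshold in closed form, with a sharp limit of $1-2/\pi$ on the screening that fluctuations of the mode can produce before condensation.

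---

A superconductor keeps a magnetic field out of its bulk, and a thin superconducting wire sustains a voltage only through phase slips, rare events in which the order parameter vanishes [1]. The first property has a counterpart in spinor condensates [2]. In the ground state of $N$ bosons with spin-anisotropic interaction $\alpha>0$, a Zeeman splitting $Z>0$ is reduced to $(Z-\alpha N)_+$, where $x_+=\max(x,0)$. We show that the second property also has a counterpart, and that it sets the accuracy of this screening away from equilibrium.

Exciton-polaritons have two spin components, which emit $\sigma^+$ and $\sigma^-$ light and repel most strongly when their spins are parallel. They live for picoseconds and are replenished by a reservoir that also shifts their energies. Nothing guarantees that such a gas minimizes a free energy.

Experiments have found suppression of the splitting [3,4], as well as sign reversal and non-monotonic behavior [5–7]. Król *et al.* [8] observed quenching of a 2 meV splitting in a semimagnetic cavity, beginning below threshold. Their fitted kinetic model assumes that the condensate spin is always at the energy minimum, and they describe the similarity to fluctuating superconductors as phenomenological. Other theories use a steady-state Bloch equation [9], numerically obtained pinning of the pseudospin by a linear polarization splitting [7], or deterministic equations with energy and spin relaxation [10,11]. The mean-field effect has also been extended to coupled condensates [12], and spin noise has been studied in its own right [13]. To our knowledge, none of these works determines the residual splitting in the presence of noise, or proves screening for a time-dependent reservoir.

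Here we do both. We do not assume energy minimization, detailed balance or a steady condensate, and the reservoir spin and Mn magnetization may follow any equations of motion. Moreover, we solve a class of models exactly across threshold, which makes the partial effect in the uncondensed gas quantitative. All derivations are given in the Supplementary Information (SI).

We consider one spatial mode, with amplitudes $\psi_\pm$, populations $N_\pm=|\psi_\pm|^2$ and $N=N_++N_-$. It obeys the stochastic Gross-Pitaevskii equation with energy relaxation [14] ($\hbar=1$, Itô convention):

$$
d\psi_\pm=\Big[-(i+\lambda)\big(\omega_\pm\psi_\pm-\tfrac12\Omega\psi_\mp\big)+\tfrac12\big(g\pm\tfrac12\delta\big)\psi_\pm\Big]dt+\sqrt D\,dW_\pm , \tag{1}
$$

$$
\omega_\pm=\omega_0\mp b/2,\qquad b=Z-\alpha(N_+-N_-). \tag{2}
$$

The $W_\pm$ are independent complex Wiener processes with $|dW_\pm|^2=2dt$. The constants are the relaxation parameter $\lambda>0$, the noise strength $D$, the linear polarization splitting $\Omega$, and $\alpha$. We write $T=D/\lambda$, without implying equilibrium.

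The common energy $\omega_0(t)$, net gain $g(t)$, gain dichroism $\delta(t)$ and field $Z(t)$ are arbitrary locally bounded, non-anticipating processes. They may depend on the whole history of $\psi_\pm$. In particular, $Z(t)$ includes the exchange fields of the Mn ions and of the reservoir.

Let $\rho=(N_+-N_-)/N$ be the degree of circular polarization and $\varphi=\arg(\psi_+/\psi_-)$. We define the splitting $\Delta$ as the mean drift rate of $\varphi$, that is, the mean beat frequency of the two components. For $\Omega=0$ it equals $\langle\omega_--\omega_+\rangle$, the difference of mode energies evaluated in Ref. [8].

Our central result holds in every statistically stationary state with the finite averages listed in the SI:

$$
\boxed{\;\Delta=T\,(p_--p_+)-\frac{\langle\delta\rangle}{2\lambda}-\Big(\lambda+\frac1\lambda\Big)\Omega\Big\langle\frac{\sin\varphi}{\sqrt{1-\rho^2}}\Big\rangle\;} \tag{3}
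$$

Here $p_\pm$ is the probability density of $N_\pm$ at zero. The field, the interaction and the common gain do not appear explicitly. For $\delta=\Omega=0$ only the first term remains, so a splitting survives only to the extent that one component empties and loses its phase.

The mechanism is an amplitude-phase coupling of the type known in lasers [15]. The component with lower energy has the larger gain, so a persistent energy difference would deplete the other component. The same reasoning underlies Volterra's averaging principle and its stochastic versions in population dynamics [16].

Equation (3) leads to a quantitative guarantee of screening. Let $\delta=\Omega=0$ and $|Z(t)|\le Z_m$, and suppose that the growth rate of $N$ never falls below $-\gamma$. Then, for every $N_0>Z_m/\alpha$,

$$
|\Delta|\le\Delta_0+(2\alpha N_0+\Delta_0)\Big(1+\frac{\gamma N_0}{2D}\Big)\,\mathrm{Prob}(N<N_0), \tag{4}
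$$

$$
\Delta_0=2\sqrt{\frac{\alpha T}{\pi}}\,\frac{e^{-A}}{\operatorname{erf}\sqrt A},\qquad A=\frac{(\alpha N_0-Z_m)^2}{4\alpha T}.
$$

The bound does not depend on how fast $Z(t)$ fluctuates or how it responds to the condensate. The exponent $A$ cannot be improved. The remaining probability involves only the total emitted intensity.

That probability can be controlled for the kinetics of Ref. [8], taken with a constant scattering rate $R$ and without photon lasing. The reservoir then obeys $\dot n_R=P-\gamma_Rn_R-Rn_RN$, and $N$ grows at the rate $Rn_R-\gamma$. With $N_*=P/\gamma-\gamma_R/R$, we prove that

$$
Z_m<\alpha N_*\quad\Longrightarrow\quad|\Delta|\le e^{-c/D}\ \text{ for small }D, \tag{5}
$$

for some $c>0$. Decreasing $D$ is equivalent to increasing the polariton number at fixed energies and rates. The screening that Ref. [8] builds in through energy minimization thus follows from the dynamics, for any $\lambda>0$, with exponential accuracy.

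Without noise, the critical field can be found even when $Z(t)$ repeatedly exceeds $\alpha N(t)$. Let $D=\delta=\Omega=0$, with both components initially occupied. On every trajectory for which the time averages $\bar Z$ and $\bar N$ exist,

$$
\overline{\omega_--\omega_+}=\operatorname{sgn}(\bar Z)\,\big(|\bar Z|-\alpha\bar N\big)_+ . \tag{6}
$$

The equilibrium law of Ref. [2] therefore holds exactly for the averages of oscillating, modulated or chaotic condensates.

We next turn to the passage through threshold. Let $\delta=0$, let $Z>0$ and $\Omega$ be constant, and let the reservoir be fast, so that $g-2\lambda\omega_0=G(N)$. The saturation law $G$ is arbitrary, provided it confines $N$. We find

$$
\frac{\Delta}{Z}=\left\langle\frac{e^{-\alpha N_+N_-/T}}{I_0\big(\Omega\sqrt{N_+N_-}/T\big)}\right\rangle , \tag{7}
$$

where $I_0$ is the modified Bessel function and the average is over the explicit distribution (S7). It follows that $0<\Delta<Z$ at every power, and that raising $G$ can only lower $\Delta$.

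Well below threshold, $1-\Delta/Z\simeq(\alpha/T+\Omega^2/4T^2)\langle N_+N_-\rangle$. In the Gaussian regime at weak field, this precursor grows as $(P_{\rm th}-P)^{-2}$. For $\Omega=0$ and $G=\text{const}-\lambda\alpha N$, the distribution of each component is exactly that of the Ginzburg-Landau order parameter in a superconducting grain [17].

The precursor has a sharp upper limit. Suppose $\Omega=0$ and $G(N)\le-\lambda(Z+\alpha N)$. This means that the $\sigma^+$ mode is at or below threshold, with at least the nonlinear damping caused by the same-spin blueshift. Then, for every field and noise strength,

$$
\Delta\ge\frac2\pi Z . \tag{8}
$$

At threshold in a weak field, with $G=-\lambda(\alpha+2\beta)N$ and additional saturation $\beta\ge0$,

$$
\frac\Delta Z=\frac{\sin\vartheta}{\vartheta},\qquad\cos\vartheta=\frac{\beta}{\alpha+\beta}, \tag{9}
$$

independently of $T$. The case $\beta=0$ attains the limit (8).

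Under these conditions, fluctuations of the mode remove at most $1-2/\pi\approx36\%$ of the splitting before condensation. The complete quenching below threshold reported in Ref. [8] needs a further ingredient. It could be a reduction of $Z$ by the reservoir, as proposed there, or mixing by $\Omega$.

Two additional effects deserve comment. The first is gain dichroism. For $\Omega=0$, the bound (4) applies to $\Delta+\langle\delta\rangle/2\lambda$ whenever $|Z+\delta/2\lambda|\le Z_m$. A two-component condensate therefore settles at $\Delta\simeq-\langle\delta\rangle/2\lambda$. Complete screening requires gain that is unpolarized on average, and a gain favoring the lower Zeeman state inverts the splitting. This offers a criterion for the inversion seen in Refs. [5,7], although we have not fitted those data.

The second is anisotropy combined with a time-dependent reservoir. For $D=\delta=0$, any $\Omega$, and any constants $Z_1$ and $N_1$,

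$$
\overline{(1-\rho^2)\dot\varphi^2}\le\Big(\frac{1+\lambda^2}{2\lambda}\Big)^2\,\overline{\big[Z-Z_1-\alpha\rho\,(N-N_1)\big]^2}. \tag{10}
$$

The beating is bounded by the fluctuations of $Z$ and $N$, whatever their static values.

The regimes are collected below, for $\Omega=0$.

| Regime | Splitting |
|---|---|
| Well below threshold, fast reservoir | $Z(1-\alpha\langle N_+N_-\rangle/T)$ |
| At threshold, fast reservoir, weak field | $Z\sin\vartheta/\vartheta$ |
| Condensate below the critical field | exponentially small |
| Same, with dichroic gain | $-\langle\delta\rangle/2\lambda$ |
| Noiseless condensate, $\bar Z>\alpha\bar N$ | $\bar Z-\alpha\bar N$ |

In summary, the spin Meissner effect does not require thermal equilibrium. Gain that decreases with energy and is independent of polarization is sufficient. The residual splitting is then set by the emptying of a spin component, which plays the role of a phase slip.

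Finally, we note the limits of these results. They assume one spatial mode, classical noise, and constant $\lambda$ and $D$. The bounds (4) and (5) are proved only for $\Omega=0$. Pulsed experiments are described only if the emission outlasts the spin relaxation. Also, $\Delta$ differs from the distance between the centers of gravity of the two lines, which includes their incoherent wings. That distance obeys a separate exact law, Eq. (S9), and is in general not exponentially small.

---

# Supplementary information

## Relative phase and energy splitting

We assume that $\langle|b|\rangle$, $\langle|\delta|\rangle$ and $\langle1/N\rangle$ are finite. For $\Omega\ne0$ we also assume that $\langle(1-\rho^2)^{-1/2}\rangle$ is finite.

For $D>0$, each $\psi_\pm$ is a planar Brownian motion with locally bounded drift. By Girsanov's theorem it almost surely never vanishes exactly. We can therefore set $\zeta=\ln(\psi_+/\psi_-)=y+i\varphi$, so that $\rho=\tanh y$. Since $(dW_\pm)^2=0$, the logarithm has no Itô correction:

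$$
d\zeta=\big[(i+\lambda)Q+\tfrac12\delta\big]dt+\sqrt D\Big(\frac{dW_+}{\psi_+}-\frac{dW_-}{\psi_-}\Big),\qquad Q=b-\Omega\sinh\zeta. \tag{S1}
$$

The drift of $\varphi$ is $v=\operatorname{Re}Q+\lambda\operatorname{Im}Q$, and $\Delta=\langle v\rangle$. The drift of $y$ is $\lambda\operatorname{Re}Q-\operatorname{Im}Q+\delta/2=\lambda v+j$, where

$$
j=\tfrac12\delta+(1+\lambda^2)\,\Omega\cosh y\,\sin\varphi .
$$

The variance rate of $y$ is $D/N_++D/N_-=4D/[N(1-\rho^2)]$.

Let $\chi(\rho)$ be continuous and piecewise $C^1$, with $\chi(\pm1)=0$. Apply Itô's formula to the bounded function $f(y)$ defined by $f'=\chi(\tanh y)$. Its martingale part is square integrable because $\langle1/N\rangle<\infty$. Stationarity then gives

$$
\langle\chi\,(\lambda v+j)\rangle+2D\langle\chi'/N\rangle=0 .
$$

If $\chi(\pm1)\neq0$, apply this to $\chi k_\epsilon$, where $k_\epsilon=\min(1,N_+/\epsilon N,N_-/\epsilon N)$. On the strip $N_\mp<\epsilon N$ we have $dk_\epsilon/d\rho=\mp1/2\epsilon$. Dominated convergence as $\epsilon\to0$ yields

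$$
\langle\chi\,(\lambda v+j)\rangle+2D\langle\chi'/N\rangle=D\,[\chi(1)p_--\chi(-1)p_+], \tag{S2}
$$

$$
p_\pm=\lim_{\epsilon\to0}\big\langle(\epsilon N)^{-1}\,\mathbf 1_{N_\pm<\epsilon N}\big\rangle\ge0 .
$$

Each limit exists and is finite, as one sees by taking $\chi=1$ near one endpoint and $\chi=0$ near the other. This limit is the precise meaning of the density of $N_\pm$ at zero. The choice $\chi=1$ proves Eq. (3).

## Residual splitting above threshold

Let $\Omega=\delta=0$, so that $v=b$ and $j=0$. Put $\rho_0=Z_m/\alpha N_0<1$ and $s=(\rho-\rho_0)/(1-\rho_0)$. Take $\chi=0$ for $\rho\le\rho_0$, and otherwise

$$
\chi=e^{A(s^2-1)}\,\frac{\operatorname{erf}(s\sqrt A)}{\operatorname{erf}\sqrt A}.
$$

Then $0\le\chi\le1$ and $\chi(1)=1$. For $\rho>\rho_0$, differentiation gives

$$
2T\chi'/N_0=(\alpha N_0\rho-Z_m)\chi+\Delta_0 .
$$

By Eq. (S2), $Tp_-=\langle\chi b+2T\chi'/N\rangle$. Write $r=N_0/N$ and use $b\le Z_m-\alpha N_0\rho/r$. For $\rho>\rho_0$ the integrand is at most

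$$
r\Delta_0+\chi\,(r-1)\big[\alpha N_0\rho\,(1+1/r)-Z_m\big].
$$

The square bracket is positive, and for $r>1$ it is at most $2\alpha N_0$. Hence

$$
Tp_-\le\Delta_0+(2\alpha N_0+\Delta_0)\,\eta,\qquad\eta=\langle(N_0/N-1)_+\rangle. \tag{S3}
$$

The same bound holds for $Tp_+$ by symmetry. Both quantities are non-negative, so it also holds for $|\Delta|$. If $\delta\ne0$, the argument applies with $b$ replaced by $b+\delta/2\lambda$.

It remains to bound $\eta$. The total population obeys

$$
dN=(aN+4D)\,dt+2\sqrt{DN}\,dB, \tag{S4}
$$

where $B$ is a real Wiener process and the growth rate satisfies $a\ge-\gamma$. Take $f(N)$ with $f'=(N_0-N)_+/(N+\epsilon)$. Its Itô drift is at least

$$
2D\,\frac{(N_0-N)_+}{N+\epsilon}-(\gamma N_0+2D)\,\mathbf 1_{N<N_0}.
$$

Since $f$ is bounded, the mean drift vanishes. Letting $\epsilon\to0$ gives $\eta\le(1+\gamma N_0/2D)\,\mathrm{Prob}(N<N_0)$. This shows that $\langle1/N\rangle$ is finite and completes the proof of Eq. (4).

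## Excitonic reservoir

Let $a=Rn_R-\gamma$ in Eq. (S4), which corresponds to relaxation that conserves the polariton number. The pair $(N,n_R)$ is then autonomous, and $0\le n_R\le P/\gamma_R$ in a stationary state.

We show that $\mathrm{Prob}(N<N_0)\le e^{-c/D}$ for every $N_0<N_*$ and small $D$. Choosing $Z_m/\alpha<N_0<N_*$ in Eq. (4) then proves Eq. (5), because $A\propto1/D$. Below, $c$ and $C$ are positive constants independent of $D$.

We use the Foster-Lyapunov inequality [18]. If $f\ge0$ and the generator satisfies $\mathcal Lf\le h_1-h_2$, with $h_1,h_2\ge0$ and $h_1$ bounded, then $\langle h_2\rangle\le\langle h_1\rangle$.

*Large populations.* Put $U=N+n_R$, $\Gamma=\min(\gamma,\gamma_R)$ and $k=\Gamma/4D$. For $4D\le P$,

$$
\mathcal Le^{kU}\le k\,e^{kU}(2P-\Gamma U/2).
$$

With $U_1=6P/\Gamma$, this gives $\langle e^{kU}\mathbf 1_{U\ge U_1}\rangle\le2e^{kU_1}$. Hence $\mathrm{Prob}(U>2U_1)\le2e^{-kU_1}$.

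*Small populations.* Define

$$
\kappa=\frac{R}{\gamma_R+RN_0},\qquad a_0=\kappa P-\gamma>0,\qquad J=e^{\kappa P/\gamma_R}.
$$

The variable $X=Ne^{\kappa n_R}$ satisfies $N\le X\le JN$. Its growth rate is $\tilde a=a_0+\kappa Rn_R(N_0-N)$. Now take $k=a_0/2DJ$, so that

$$
\mathcal Le^{-kX}=-k\,e^{-kX}\big[(\tilde a-2Dke^{\kappa n_R})X+4De^{\kappa n_R}\big].
$$

For $X\le N_0$ this is at most $-4Dk\,e^{-kX}$. For $X>N_0$ it is at most $CkX^2e^{-kX}$, which is at most $CkN_0^2e^{-kN_0}$ once $kN_0\ge2$. Hence $\mathrm{Prob}(X<N_0/2)\le(C/D)\,e^{-kN_0/2}$.

*Relaxation.* Except with probability $e^{-c/D}$, the state therefore lies in the compact set where $N_0/2J\le N\le2U_1$. Put $n_*=\gamma/R$. Along the noiseless flow, Volterra's function $V=N-N_*\ln N+n_R-n_*\ln n_R$ obeys

$$
\dot V=-P\,\frac{(n_R-n_*)^2}{n_Rn_*}.
$$

By LaSalle's principle, $(N_*,n_*)$ is globally asymptotically stable for $N>0$. There is thus a time $t_0$ at which the flow has carried the whole compact set into $N>(N_0+N_*)/2$.

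While $N$ stays bounded, the noise in Eq. (S4) accumulates a quadratic variation of at most $CDt_0$. By the exponential martingale inequality and Gronwall's lemma, the noisy path deviates from the noiseless one by more than $(N_*-N_0)/2$ with probability at most $e^{-c/D}$. Since $N(t_0)$ has the stationary distribution, the claim follows.

Multiplying $N$, $n_R$ and $P$ by $L$, and dividing $R$ and $\alpha$ by $L$, is equivalent to $D\to D/L$. The splitting is therefore exponentially small in the size of the condensate.

## Time-dependent condensates

For $D=\delta=\Omega=0$, Eq. (S1) reads

$$
\dot y=\lambda\dot\varphi=\lambda(Z-\alpha N\tanh y). \tag{S5}
$$

We need the limit of $y/\lambda t$. Since $|\tanh y|\le1$, all its limit points lie in $[\bar Z-\alpha\bar N,\ \bar Z+\alpha\bar N]$.

Fix $\epsilon>0$ and choose $Y>|y(0)|$ with $\tanh Y\ge1-\epsilon$. If $y(t)>Y$, let $t'<t$ be the last time at which $y=Y$. Then

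$$
\frac{y(t)-Y}{\lambda}\le\int_{t'}^t\big[Z-\alpha(1-\epsilon)N\big]\,d\tau=(t-t')\big[\bar Z-\alpha(1-\epsilon)\bar N\big]+o(t),
$$

uniformly in $t'$. Hence $\limsup y/\lambda t\le(\bar Z-\alpha\bar N)_+$. By symmetry, $\liminf y/\lambda t\ge-(-\bar Z-\alpha\bar N)_+$. These bounds together prove Eq. (6).

For arbitrary $\Omega$, introduce the bounded function

$$
F=-Z_1\rho+\tfrac12\alpha N_1\rho^2-\Omega\cos\varphi/\cosh y .
$$

Put $u=Z-Z_1-\alpha\rho(N-N_1)$ and $\Lambda=\lambda/(1+\lambda^2)$. Then $\partial_yF+i\partial_\varphi F=-(1-\rho^2)(Q-u)$. Using $\dot\zeta=(i+\lambda)Q$ and completing the square in $\dot y$,

$$
\dot F=-(1-\rho^2)\big[\Lambda(\dot y^2+\dot\varphi^2)-u\dot y\big]\le-(1-\rho^2)\Big[\Lambda\dot\varphi^2-\frac{u^2}{4\Lambda}\Big]. \tag{S6}
$$

The time average of $\dot F$ vanishes, which proves Eq. (10).

## Crossover through the condensation threshold

Let $G$ be continuous, with $\limsup_{N\to\infty}G<-\lambda\sqrt{Z^2+\Omega^2}$. Put $S=(N_+-N_-)/2$ and

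$$
H=-ZS+\alpha S^2-\Omega\operatorname{Re}\psi_+^*\psi_- .
$$

This has the form of the spin-dependent free energy of Ref. [8]. The drift in Eq. (1) is

$$
-i\omega_0\psi_\pm+\tfrac12G\psi_\pm-(i+\lambda)\,\partial H/\partial\psi_\pm^* .
$$

The first term changes only the overall phase and can be dropped. The Hamiltonian part is divergence free and conserves both $H$ and $N$. The remainder is a gradient, so the standard potential solution of laser theory applies [19]. The stationary density, unique by ellipticity, is

$$
\mathcal P\propto\exp\Big[-\frac HT+\frac1{2D}\int_0^NG(N')\,dN'\Big]. \tag{S7}
$$

It is even in $\varphi$, so the last term of Eq. (3) vanishes.

Now use $S^2=N^2/4-N_+N_-$ and integrate over the phases. The joint density of $N_\pm$ becomes $\mathcal Z^{-1}w(N)\,e^{ZS/T}K(N_+N_-)$, where $\mathcal Z$ is the normalization and

$$
w=\exp\Big[-\frac{\alpha N^2}{4T}+\frac1{2D}\int_0^NG\Big],\qquad K(x)=e^{\alpha x/T}I_0(\Omega\sqrt x/T).
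$$

Since $K(0)=1$, we have $p_\mp=\mathcal Z^{-1}\int_0^\infty w\,e^{\pm ZN/2T}dN$. Therefore

$$
\Delta=\frac{2T}{\mathcal Z}\int_0^\infty w\sinh\frac{ZN}{2T}\,dN=\frac Z{\mathcal Z}\int_0^\infty dN\,w\int_{-N/2}^{N/2}dS\,e^{ZS/T}=Z\Big\langle\frac1K\Big\rangle. \tag{S8}
$$

This is Eq. (7). Expanding $1/K$ to first order gives the precursor. In the Gaussian regime at weak field $\langle N_\pm\rangle\simeq2D/|G(0)|$, with $G(0)\propto P-P_{\rm th}$.

*Sharpness of Eq. (4).* Let $\Omega=0$ and $Z=Z_m$, and let $G$ clamp $N$ arbitrarily close to $N_0$ from above. For $A\gg1$ and $ZN_0\gg T$, the integral over $S$ in $\mathcal Z$ is Gaussian. Equation (S8) then gives $\Delta\simeq\sqrt{\alpha T/\pi}\,e^{-A}\simeq\Delta_0/2$.

*Monotonicity.* Conditioned on $N$, the mean of $1/K$ equals $1/\mathbb E_N K$, where $\mathbb E_N$ refers to the weight $e^{kS}$ on $|S|\le N/2$ and $k=Z/T$. Under this weight,

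$$
\mathrm{Prob}(N_+N_->x)=\frac{\sinh k\ell}{\sinh(kN/2)},\qquad\ell=\sqrt{N^2/4-x}.
$$

The logarithmic derivative with respect to $N$ is

$$
\frac{kN}4\Big[\frac{\coth k\ell}{\ell}-\frac{\coth(kN/2)}{N/2}\Big]\ge0 .
$$

Since $K$ is increasing, $1/\mathbb E_NK$ decreases with $N$. Raising $G$ multiplies the distribution of $N$ by a non-decreasing function. By Chebyshev's covariance inequality, $\Delta$ cannot increase.

*The limit $2/\pi$.* By monotonicity it suffices to treat $G=-\lambda(Z+\alpha N)$. For $\Omega=0$ the density then factorizes:

$$
\mathcal P\propto e^{-\alpha N_+^2/2T}\,e^{-(ZN_-+\alpha N_-^2/2)/T}.
$$

Hence $\Delta=\sqrt{\alpha T}\,[M(z)-M(0)]$, where $z=Z/\sqrt{\alpha T}$ and

$$
M(z)=e^{-z^2/2}\Big/\int_z^\infty e^{-x^2/2}dx .
$$

This inverse Mills ratio is convex [20], and $M'(0)=M(0)^2=2/\pi$. Thus $M(z)-M(0)\ge2z/\pi$, which proves Eq. (8).

*Threshold value.* For $Z\to0$, $\Omega=0$ and $G=-\lambda(\alpha+2\beta)N$, we have $w=e^{-(\alpha+\beta)N^2/2T}$. Integrating over $N$ at fixed $\rho$ gives

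$$
\frac Z\Delta=\int_0^1\frac{2\,d\rho}{1+\cos\vartheta+(1-\cos\vartheta)\rho^2}=\frac\vartheta{\sin\vartheta},
$$

which is Eq. (9).

## Centers of gravity of the emission lines

Let $\Omega=\delta=0$ and $n_\pm=\langle N_\pm\rangle$, and assume that the moments below are finite. The center of gravity of a line is

$$
E_\pm=-n_\pm^{-1}\operatorname{Im}\partial_\tau\langle\psi_\pm^*(0)\psi_\pm(\tau)\rangle\big|_{\tau=0^+}=\langle\omega_\pm N_\pm\rangle/n_\pm .
$$

Stationarity of $N_\pm$ requires $\langle(g-2\lambda\omega_\pm)N_\pm\rangle+2D=0$. Therefore

$$
E_--E_+=T\Big(\frac1{n_-}-\frac1{n_+}\Big)+\frac1{2\lambda}\operatorname{Cov}\Big(g,\ \frac{N_-}{n_-}-\frac{N_+}{n_+}\Big). \tag{S9}
$$

The field and the interaction again drop out. The covariance vanishes for constant gain. Otherwise, by the Cauchy-Schwarz inequality, it is bounded by the gain noise times the relative intensity noise of the two components.
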